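\documentclass{article}
\usepackage{geometry,amsmath,amssymb,amsthm,esint,hyperref}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{assumptions}[proposition]{Assumptions}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\title{The logarithmic threshold for unique continuation\\ in nonlinear variational problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove strong unique continuation for minimizers of $\int\frac12|\nabla u|^2+F(x,u,\nabla u)$ when $|F|$ is bounded by a small multiple of $|p|^2/\log(1/|p|)$, or $|\nabla_pF|$ by a small multiple of $|p|/\sqrt{\log(1/|p|)}$. No regularity in $x$ is needed. In dimension $d\ge3$ both statements become false if the small multiple is replaced by a large one. We also construct, for $d\ge3$, an autonomous uniformly convex lagrangian of class $C^2$ with a nontrivial minimizer that vanishes in a half ball. This example shows that the exponent $1/2$ of the logarithm is optimal for autonomous functionals too.
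\end{abstract}

\noindent{\footnotesize\textbf{AMS-Subject Classification.} 35B60, 35J62, 49N60.}

\tableofcontents

\section{Introduction}

A nontrivial solution of a linear elliptic equation with Lipschitz leading coefficients cannot vanish to infinite order \cite{AKS,GL,KT}. Log-Lipschitz coefficients are still enough \cite{Je}, while H\"older coefficients are not if $d\ge3$ \cite{Pl,Mi,Ma}. Some nonlinear equations can be reduced to this theory, as in \cite{AS}. We are interested in nonlinearities that are too rough for such a reduction.

The model case is the autonomous functional
\begin{equation}\label{e:model}
\int L(\nabla u),\qquad L\in C^2(\R^d),\qquad \tfrac12\Id\le\nabla^2L\le2\Id,\qquad\nabla^2L(0)=\Id .
\end{equation}
Its minimizers are $C^1$ and solve $\dv(A\nabla u)=0$, where $A=\int_0^1\nabla^2L(\lambda\nabla u)\,d\lambda$ is in general only continuous. In the plane this gives unique continuation \cite{Al}. In higher dimension the best result we know is due to Ferreri, Spolaor and Velichkov \cite[Theorem 1.4]{FSV}. They consider
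\begin{equation}\label{e:functional}
\mathcal F(u)=\int_\Omega L(x,u,\nabla u),\qquad L(x,s,p)=\tfrac12|p|^2+F(x,s,p),
\end{equation}
where, for some $\gamma>0$ and all small $(s,p)$,
\begin{equation}\label{e:FSV}
|F|+|\nabla_xF|+|s\,\partial_sF|\le C(|p|^{2+\gamma}+s^2),\qquad|\nabla_pF|\le C(|p|+|s|)^{1+\gamma}.
\end{equation}
They prove strong unique continuation for $C^{1,\alpha}$ minimizers that satisfy linear $C^{1,\alpha}$--$L^2$ estimates.

We determine how small $F$ has to be. Throughout, $\Omega\subset\R^d$ is open and connected, $d\ge2$, $F$ is a Borel function, and
\[
\omega(r):=\big(\log(e+1/r)\big)^{-1/2},\qquad\omega(0):=0 .
\]
Local minimality is only required with respect to compactly supported Lipschitz perturbations.

\begin{assumptions}\label{ass}
For some constants $\eps_0,\Lambda\ge0$, one of the following holds.
\begin{itemize}
\item[(A)] The function $u$ is a local minimizer of \eqref{e:functional}, and
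\[
|F(x,s,p)|\le\eps_0^2\,\omega(|p|)^2|p|^2+\Lambda^2s^2 .
\]
\item[(B)] The function $F$ is $C^1$ in $(s,p)$, $u$ is a weak solution of the Euler--Lagrange equation, and
\[
|\nabla_pF(x,s,p)|\le\eps_0\,\omega(|p|)|p|+\Lambda|s|,\qquad|\partial_sF(x,s,p)|\le\Lambda(|s|+|p|).
\]
\end{itemize}
Either $u\in C^1(\Omega)$ and the bounds hold for all $x$ and all $(s,p)$ in a neighborhood of the origin, or $u\in H^1_{\rm loc}(\Omega)$ and they hold for all $(x,s,p)$.
\end{assumptions}

\begin{theorem}[Strong unique continuation]\label{t:main}
There is $\eps_0=\eps_0(d)>0$ with the following property. If Assumptions \ref{ass} hold and, for some $x_0\in\Omega$,
\[
\lim_{r\to0}\frac1{r^n}\fint_{B_r(x_0)}u^2=0\qquad\text{for all }n\in\mathbb N,
\]
then $u\equiv0$ in $\Omega$. In particular, $u\equiv0$ if $u$ vanishes in a nonempty open set.
\end{theorem}

\begin{remark}[Comparison with \cite{FSV}]
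The bound on $|F|$ in \eqref{e:FSV} already implies (A) near the origin. So Theorem \ref{t:main} contains \cite[Theorem 1.4]{FSV}. It removes all the hypotheses on the derivatives of $F$ and the a priori estimates on $u$, and it replaces the power $|p|^\gamma$ by a logarithm.
\end{remark}

Both conditions are optimal up to the value of $\eps_0$.

\begin{theorem}[Sharpness]\label{t:sharp}
Let $d\ge3$. There is $u\in C^\infty(B_1)$, $u\not\equiv0$, which vanishes in a half ball and is a local minimizer for two lagrangians $\frac12|p|^2+F(x,p)$ that are convex in $p$. The first satisfies (A) and the second satisfies (B), for all $(x,p)$, with $\Lambda=0$ and some finite $\eps_0$.
\end{theorem}

These lagrangians depend roughly on $x$, as do the equations in \cite{Pl,Mi,Ma,Mar}. One might therefore expect unique continuation for all functionals \eqref{e:model}. This is false.

\begin{theorem}[An autonomous counterexample]\label{t:aut}
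Let $d\ge3$ and $\eps\in(0,\frac12)$. There is $L\in C^2(\R^d)\cap C^\infty(\R^d\setminus\{0\})$ with $|\nabla^2L-\Id|\le\eps$ in $\R^d$ and
\begin{equation}\label{e:modulus}
|\nabla^2L(p)-\Id|\le C\left(\frac{\log\log(1/|p|)}{\log(1/|p|)}\right)^{1/2}\qquad\text{for small }|p|,
\end{equation}
such that $\int_{B_1}L(\nabla u)$ has a minimizer $u\in C^1(B_1)$, $u\not\equiv0$, which vanishes in a half ball.
\end{theorem}

Theorems \ref{t:main} and \ref{t:aut} give the critical exponent for the model case.

\begin{corollary}\label{c:aut}
Let $d\ge3$, and consider the functionals \eqref{e:model} with $|\nabla^2L(p)-\Id|=O(|\log|p||^{-\beta})$ as $p\to0$. If $\beta>\frac12$, strong unique continuation holds for all of them. If $\beta<\frac12$, weak unique continuation fails for some of them.
\end{corollary}

At $\beta=\frac12$, Theorem \ref{t:main} applies when the implicit constant is small. We do not settle the autonomous case with $\beta=\frac12$ and a large constant.

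The proof of Theorem \ref{t:main} starts from an observation of \cite{FSV}: the nonlinearity is weak where $u$ is small. We replace their frequency function by a Carleman estimate with weights that are convex in $\log|x|$, a device used for instance in \cite{KT}. Decay of $u$ with respect to one weight makes the nonlinearity small enough for the next one. The zero set is then propagated at a touching ball, as in \cite{AS}.

Both counterexamples use the scheme of Pli\'s and Miller \cite{Pl,Mi}, in which waves of increasing frequency and alternating direction replace each other; see \cite{KLP} for a recent account. Building a lagrangian around the range of a gradient is familiar from the theory of singular minimizers \cite{SY}. The difficulty here is that a wave has the same gradient in all its periods, so an autonomous lagrangian cannot act on them separately. We perturb each wave so that its gradient becomes injective on a part of every period. Small changes of $L$ then control all the low frequencies, and a Lyapunov--Schmidt argument gives an exact solution.

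\subsection{Further examples}
\begin{itemize}
\item \emph{Double phase and multiphase functionals.} Theorem \ref{t:main} applies to every $C^1$ minimizer for $F=\sum_{i=1}^na_i(x)|p|^{q_i}$ with $a_i\in L^\infty$ and $q_i>2$. If $n=1$, $0\le a_1\in C^{0,\alpha}$ and $q_1\le2+2\alpha/d$, all minimizers are $C^1$ by \cite{BCM}. The case $\alpha=1$ is in \cite{FSV}.
\item \emph{Discontinuous lagrangians.} Condition (A) holds globally for $F=a(x,s)\min\{|p|^2,|p|^3\}$ if $a$ is Borel and $\sup|a|$ is small. So Theorem \ref{t:main} applies to all $H^1$ minimizers, although there may be no Euler--Lagrange equation.
\end{itemize}

\section{Harmonic approximation}

In this section we reduce Assumptions \ref{ass}, with $0<\eps_0\le1$, to a single inequality. For a ball $B$, let $u_B$ be the harmonic replacement of $u$ in $B$, and set
\[
\mathcal D(u,B):=\|\nabla(u-u_B)\|_{L^2(B)}=\sup\Big\{\int\nabla u\cdot\nabla\varphi:\ \varphi\in H^1_0(B),\ \|\nabla\varphi\|_{L^2}\le1\Big\}.
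\]

\begin{lemma}\label{l:approx}
Let $x_0\in\Omega$. In the $C^1$ case suppose that $u(x_0)=|\nabla u(x_0)|=0$. Then every ball $B$ of radius $\rho$ in a small neighborhood of $x_0$ satisfies
\[
\mathcal D(u,B)^2\le C_d\int_B\Big(\eps_0^2\,\omega(|\nabla u|)^2|\nabla u|^2+\Lambda^2u^2+\Lambda^2\rho^2|\nabla u|^2\Big).
\]
\end{lemma}

\begin{proof}
In case (B) this follows from the equation and the Poincar\'e inequality. In case (A), call $I$ the integral on the right and assume $\Lambda\rho\le1$ and $\rho\le1$. We have
\[
\omega(|p+q|)^2|p+q|^2\le C\omega(|p|)^2|p|^2+4|q|^2 .
\]
Comparing $u$ with $u+\varphi$ therefore gives
\begin{equation}\label{e:compare}
-\int\nabla u\cdot\nabla\varphi\le C_d\|\nabla\varphi\|_{L^2}^2+C_dI
\end{equation}
for every $\varphi\in W^{1,\infty}_0(B)$ such that the bound on $F$ holds along $u$ and $u+\varphi$. In the $H^1$ case, \eqref{e:compare} extends to $H^1_0(B)$ by density.

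In the $C^1$ case, fix a small $\lambda>0$ and a neighborhood of $x_0$ where $|u|+|\nabla u|\le\lambda$. By Lipschitz truncation \cite{AF}, for every $\varphi\in H_0^1(B)$ there is $\varphi_\lambda\in W_0^{1,\infty}(B)$ with
\[
|\nabla\varphi_\lambda|\le C_d\lambda,\qquad\lambda^2|\{\varphi_\lambda\ne\varphi\}|\le C_d\|\nabla\varphi\|_{L^2}^2 .
\]
Then \eqref{e:compare} holds for $\varphi_\lambda$. Both $\|\nabla\varphi_\lambda\|^2_{L^2}$ and $\int|\nabla u||\nabla(\varphi-\varphi_\lambda)|$ are at most $C_d\|\nabla\varphi\|_{L^2}^2$, so \eqref{e:compare} holds for $\varphi$ too. To conclude, apply \eqref{e:compare} to multiples of $\varphi$ and optimize.
\end{proof}

Consequently, for $\bar x$ close to $x_0$ and $R$ small, the rescaled function $u(\bar x+R\,\cdot)/R$, which we call $u$ again, satisfies
\begin{equation}\label{e:H}
\mathcal D(u,B)^2\le\eps^2\int_B\Big(\omega(|\nabla u|)^2|\nabla u|^2+u^2+\rho^2|\nabla u|^2\Big)\qquad\text{for all }B=B_\rho(x)\subset B_1,
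\end{equation}
with $\eps^2=C_d\eps_0^2$. We write $V:=|u|+|\nabla u|$.

\begin{lemma}\label{l:gehring}
Let $u\in H^1(B_1)$ satisfy \eqref{e:H} with $\eps\le\eps(d)$, and let $B_{2\rho}=B_{2\rho}(x)\subset B_1$. Then:
\begin{itemize}
\item[(i)] $\int_{B_\rho}|\nabla u|^2\le C_d\rho^{-2}\int_{B_{2\rho}}u^2$;
\item[(ii)] if $\fint_{B_{2\rho}}V^2\le e^{-\sigma}$ with $\sigma\ge1$, then $\int_{B_\rho}\omega(|\nabla u|)^2|\nabla u|^2\le C_d\,\sigma^{-1}\int_{B_{2\rho}}V^2$.
\end{itemize}
\end{lemma}

\begin{proof}
Test with $\chi^2(u-c)$, where $\chi$ is a cutoff and $c\in\R$. For $\rho\le r<r'\le2\rho$ we get
\[
\int_{B_r}|\nabla u|^2\le C\eps^2\int_{B_{r'}}(|\nabla u|^2+u^2)+\frac C{(r'-r)^2}\int_{B_{r'}}(u-c)^2 .
\]
The usual iteration removes the gradient from the right side, and $c=0$ gives (i). Taking for $c$ the mean of $u$ and using the Sobolev--Poincar\'e inequality, we find $(\fint_{B_\rho}V^2)^{1/2}\le C(\fint_{B_{2\rho}}V^q)^{1/q}$ with $q=\frac{2d}{d+2}$. Gehring's lemma \cite[Chapter V]{Gi} gives $\eta=\eta(d)>0$ with
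\[
\fint_{B_\rho}V^{2+2\eta}\le C\Big(\fint_{B_{2\rho}}V^2\Big)^{1+\eta}.
\]
Where $V\le e^{-\sigma/4}$ we have $\omega(|\nabla u|)^2\le4/\sigma$. The remaining set contributes at most $e^{\eta\sigma/2}\int_{B_\rho}V^{2+2\eta}\le Ce^{-\eta\sigma/2}\int_{B_{2\rho}}V^2$. This proves (ii).
\end{proof}

\section{Carleman estimates}

In this section $t=-\log|x|$, and functions of $t$ are regarded as radial functions. Let $\mathcal E=\{\frac{d-2}2+j:j=0,1,\dots\}$.

\subsection{The linear estimate}

\begin{lemma}\label{l:carleman}
Let $h\in C^{1,1}(\R)$, with $h'$ bounded, $h'\ge2d$ and $0\le h''\le h'^2$. Set
\[
\kappa:=\frac{h''+\dist(h',\mathcal E)^2}{h'^2}.
\]
Let $U\in H^1$ and $f,g\in L^2$ have compact support in $\R^d\setminus\{0\}$, and let $\Delta U=\dv f+g$. Then
\[
\int\kappa e^{2h}|\nabla U|^2\le C_d\int e^{2h}\Big(|f|^2+\frac{|x|^2g^2}{h'^2}\Big),\qquad
\int e^{2h}\frac{U^2}{|x|^2}\le C_d\int e^{2h}\frac{|\nabla U|^2}{h'^2}.
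\]
\end{lemma}

\begin{proof}
Since $(e^{2h}/h')'\ge e^{2h}$, an integration by parts gives
\begin{equation}\label{e:hardy}
\int_\R e^{2h}\xi^2\le4\int_\R e^{2h}\frac{\xi'^2}{h'^2}
\end{equation}
for bounded $\xi\in H^1_{\rm loc}$ vanishing for large $t$. Regard $v=|x|^{(d-2)/2}U$ as a function on $\R\times\mathbb S^{d-1}$. Then $v_t=-\frac{d-2}2v-|x|^{d/2}\partial_rU$, and \eqref{e:hardy} yields the second inequality.

The operator $\mathsf D=(-\Delta_{\mathbb S}+\frac{(d-2)^2}4)^{1/2}$ has spectrum $\mathcal E$. With $\tilde f=|x|^{d/2}f$ and $\tilde g=|x|^{(d+2)/2}g$, the equation reads
\[
v_{tt}-\mathsf D^2v=-\partial_t\tilde f_r+\Big(\tfrac{d-2}2\tilde f_r+\dv_{\mathbb S}\tilde f_{\mathbb S}\Big)+\tilde g=\partial_tf_0+\mathsf Df_1 .
\]
Here $f_0=-\tilde f_r-\int_t^\infty\tilde g$, and by duality $\|f_1(t)\|_{L^2(\mathbb S)}\le\|\tilde f(t)\|_{L^2(\mathbb S)}$. By \eqref{e:hardy}, $\int e^{2h}(f_0^2+f_1^2)$ is bounded by the right side of the first inequality.

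Project on an eigenfunction of $\mathsf D$ with eigenvalue $\lambda$, keeping the same letters. The functions $z_\pm=e^h(v'-f_0\pm\lambda v)\in H^1(\R)$ solve
\[
z_\pm'-(h'\pm\lambda)z_\pm=\lambda e^h(f_1\pm f_0).
\]
Squaring and integrating by parts, we obtain
\[
\int\big(h''+(h'\pm\lambda)^2\big)z_\pm^2\le2\lambda^2\int e^{2h}(f_0^2+f_1^2).
\]
If $\lambda=0$, then $z_\pm=0$. Otherwise we use $h''+(h'\pm\lambda)^2\ge\kappa\lambda^2/8$, which is clear for $\lambda\le2h'$ and follows from $\kappa\le2$ for $\lambda>2h'$. In both cases
\[
\int\kappa e^{2h}(v'^2+\lambda^2v^2)\le C\int e^{2h}(f_0^2+f_1^2).
\]
Summing over the eigenfunctions gives the first inequality.
\end{proof}

\subsection{Iteration of the weights}

\begin{proposition}\label{p:local}
There are $\eps_1,m>0$ and $r_1\in(0,1)$, depending only on $d$, with the following property. Let $u$ satisfy \eqref{e:H} with $\eps\le\eps_1$ and vanish to infinite order at $0$. If $\int_{B_1}|x|^{-m}V^2\le\eps_1$, then $u=0$ in $B_{r_1}$.
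\end{proposition}

\begin{proof}
\emph{The weights.} Let $H=H(d)\ge2d$ be large. Fix $m\ge(2H)^4$ in $\mathcal E+\frac12$ and put $\tau_j=m+j$. For $t\ge0$ define $h_j$ by
\[
h_j'=P_j(h_j),\qquad h_j(0)=H,\qquad P_j(s):=\min\{s^2,\ \tau_j^{1/2}s^{1/4},\ \tau_j\},
\]
and extend it affinely to $t<0$. Each $h=h_j$ satisfies the hypotheses of Lemma \ref{l:carleman}. For $t\ge0$ we have $h\ge H+H^2t$ and $h'\le h^2$. Moreover $h_j=(1/H-t)^{-1}$ on $[0,\frac1{2H}]$, and $h_j(t)\to\infty$ as $j\to\infty$ for $t\ge1/H$.

Let $t>0$. Where $h'<\tau_j$ we have $h''/h'^2\ge1/(4h)$ and $h'^2\ge h$. Where $h'=\tau_j$ we have $\dist(h',\mathcal E)=\frac12$ and $h\ge h'^2$. Hence
\begin{equation}\label{e:kappa}
8\kappa\ge\kappa_0:=\frac1h+\frac1{h'^2}\qquad\text{for a.e. }t>0 .
\end{equation}
We also have $h_{j+1}\le2h_j$ for $t\ge0$. Indeed, the two weights agree as long as $P_j(h_j)=h_j^2$. Afterwards $P_{j+1}(2h_j)\le2P_j(h_j)$, so $2h_j$ is a supersolution of the equation for $h_{j+1}$.

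\emph{The induction.} We claim that
\begin{equation}\label{e:induction}
\int_{B_1}e^{h_j}V^2\le1\qquad\text{for all }j\ge0 .
\end{equation}
Letting $j\to\infty$ then proves the proposition with $r_1=e^{-1/H}$. For $j=0$ the claim follows from $e^{h_0}\le e^H|x|^{-m}$. Assume it for $j$, and let $h=h_{j+1}$. The quantity
\[
J:=\int_{B_1}e^{2h}\big(\kappa_0|\nabla u|^2+u^2\big)
\]
is finite, because $h'$ is bounded and $V$ vanishes to infinite order by Lemma \ref{l:gehring}(i).

The function $\rho(x)=|x|/(100h')$ is $\frac1{50}$-Lipschitz. So we can cover $\{t\ge\frac1{4H}\}$ by balls $B^i=B_{\rho(x_i)}(x_i)$ whose doubles lie in $B_1$ and have bounded overlap, with a subordinate partition of unity such that $|\nabla\chi_i|\le C/\rho(x_i)$. On $2B^i$ the oscillation of $h$ is at most $1$, and $h'$ varies by a bounded factor. By \eqref{e:induction} and $h_j\ge h/2$,
\[
\fint_{2B^i}V^2\le C\rho^{-d}e^{-h/2}\le Ce^{dt}h^{2d}e^{-h/2}\le e^{-h/4}
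\]
if $H$ is large, where $\rho,t,h$ are evaluated at $x_i$. Now \eqref{e:H} and Lemma \ref{l:gehring}(ii) give
\[
\mathcal D(u,B^i)^2\le C\eps^2\int_{2B^i}\big(\kappa_0|\nabla u|^2+u^2\big).
\]
Put $f_i=\nabla(u-u_{B^i})$, $f=\sum\chi_if_i$ and $g=-\sum f_i\cdot\nabla\chi_i$. Then $\Delta u=\dv f+g$ in $\{t>\frac1{4H}\}$, and
\[
\int e^{2h}\Big(|f|^2+\frac{|x|^2g^2}{h'^2}\Big)\le C\eps^2J .
\]
Let $\chi$ be a cutoff with $\chi=0$ for $t\le\frac1{4H}$ and $\chi=1$ for $t\ge\frac1{2H}$. Then
\[
\Delta(\chi u)=\dv(\chi f+u\nabla\chi)+\chi g+(\nabla u-f)\cdot\nabla\chi .
\]
Lemma \ref{l:carleman} applies to $\chi u$, since a second cutoff near the origin can be removed by the infinite order vanishing. On $\{0\le t\le\frac1{2H}\}$ the weight does not depend on $j$. Using \eqref{e:kappa} we obtain
\[
J\le C_d\,\eps^2J+C_d\int_{B_1}V^2 .
\]
For small $\eps_1$ this gives $J\le\frac12$. Since $\kappa_0e^h\ge1$, \eqref{e:induction} holds for $j+1$.
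\end{proof}

\section{Proof of Theorem \ref{t:main}}

In the $C^1$ case, $u$ and $\nabla u$ vanish at $x_0$. So for small $R$ the function $u(x_0+R\,\cdot)/R$ satisfies \eqref{e:H}. By Lemma \ref{l:gehring}(i), the corresponding integral $\int_{B_1}|x|^{-m}V^2$ tends to $0$ with $R$. Proposition \ref{p:local} shows that $u$ vanishes near $x_0$.

Let $O$ be the largest open set where $u=0$ a.e., and suppose that $O\ne\Omega$. Then there are a ball $B\subset O$ and a point $x_1\in\partial B\cap\partial O\cap\Omega$. Lemma \ref{l:approx} applies at $x_1$. We first show that
\[
E(R):=\fint_{B_R(x_1)}|\nabla u|^2\to0\qquad\text{as }R\to0 .
\]
For small $R$, $u$ vanishes on a ball $B'\subset B_{R/2}(x_1)$ of radius $R/4$. Hence $\fint_{B_R(x_1)}u^2\le CR^2E(R)$, and the harmonic replacement $\tilde u$ in $B_R(x_1)$ satisfies $\fint_{B_R(x_1)}|\nabla u-\nabla\tilde u|^2\le C\eps_0^2E(R)$. In particular $\fint_{B'}|\nabla\tilde u|^2\le C\eps_0^2E(R)$. The three spheres inequality for $\nabla\tilde u$ gives $E(R/2)\le C\eps_0^\gamma E(R)$ with $\gamma=\gamma(d)>0$. For small $\eps_0$ this is at most $\frac12E(R)$, which proves the claim.

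Let $B_{r_1R/2}(x_R)\subset B$ be tangent to $\partial B$ at $x_1$. The function $u(x_R+R\,\cdot)/R$ satisfies \eqref{e:H} and vanishes in $B_{r_1/2}$, and for it $\int_{B_1}|x|^{-m}V^2\le CE(2R)$. For small $R$, Proposition \ref{p:local} gives $u=0$ in $B_{r_1R}(x_R)$. This ball contains $x_1$, a contradiction.\qed

\section{Proof of Theorem \ref{t:sharp}}

From now on we work in $\R^3$, with coordinates $(t,x_1,x_2)$. We set $N_k=k^3$ and let $i(k)\in\{1,2\}$ have the parity of $k$. We fix a smooth nondecreasing $\theta$ with $\theta=0$ on $(-\infty,0]$ and $\theta=1$ on $[1,\infty)$.

For $t<0$ let $\sigma=-1/t$, $M=\sigma^3e^{-\sigma^2/2}$, $\chi_k=\theta(\sigma-k+1)-\theta(\sigma-k)$ and $Y_k=N_kx_{i(k)}$. Define
\[
c_k(t)=\chi_ke^{-\sigma^2/2},\qquad e_k=c_k''-N_k^2c_k,\qquad u_k=c_k\cos Y_k-\frac{e_k}{2N_k^2}\cos Y_k\sin^2Y_k .
\]
Since $\partial_t=\sigma^2\partial_\sigma$, we have $c_k^{(j)}=(-N_k)^j(\chi_k+O(1/k))e^{-\sigma^2/2}$ and $e_k^{(j)}=O(N_k^{j+2}/k)e^{-\sigma^2/2}$. A direct computation gives
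\[
\Delta u_k=\tfrac12(9e_k-N_k^{-2}e_k'')\cos Y_k\sin^2Y_k=-\dv f_k,\qquad f_k:=-\frac{9e_k-N_k^{-2}e_k''}{6N_k}\sin^3Y_k\;\nabla x_{i(k)} .
\]
The sums $u=\sum u_k$ and $f=\sum f_k$, extended by zero to $t\ge0$, are smooth, and $\dv(\nabla u+f)=0$. We restrict them to a small ball centered at the origin, so that $\sigma$ is large.

For $\sigma\in[k,k+1]$ only the indices $k$ and $k+1$ contribute, and $\chi_k+\chi_{k+1}=1$. For these two indices,
\[
|\nabla u_j|=\big(\chi_j+O(\tfrac1\sigma)\big)M,\qquad|\partial_{x_{i(j)}}u|=\big(\chi_j+O(\tfrac1\sigma)\big)M|\sin Y_j|,\qquad|f_j|\le\tfrac C\sigma M|\sin Y_j|^3 .
\]
Put $\vartheta=|\nabla u|/M\le2$. If one of the two cutoffs is below $\frac14$, then $\vartheta\ge\frac13$. Otherwise $|\sin Y_k|+|\sin Y_{k+1}|\le C\vartheta$. In both cases $|f|\le C\sigma^{-1}\vartheta^2|\nabla u|$. Since $\log(e+\frac1{\vartheta M})\le C\sigma^2\vartheta^{-4}$, we conclude that
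\[
|f|\le C\omega(|\nabla u|)|\nabla u|\qquad\text{and}\qquad|f|\le C\sigma^{-1}|\nabla u| .
\]
For $d>3$, let $u$ and $f$ be constant in the other variables. With $q=p-\nabla u(x)$, define
\[
F_A(x,p)=\big(f\cdot q-\tfrac12|q|^2\big)_+,\qquad F_B(x,p)=\theta\Big(2-\frac{4|q|}{|\nabla u|}\Big)\,f\cdot q,
\]
with $F_B=0$ where $\nabla u=0$. Both functions vanish unless $|q|\le\frac12|\nabla u|$. Moreover $F_A\le\frac12|f|^2$ and $|\nabla_pF_B|\le C|f|$, which gives the bounds in (A) and (B).

The first lagrangian is the maximum of $\frac12|p|^2$ and an affine function. The second is convex because $|\nabla_p^2F_B|\le C/\sigma$. For both, the divergence free field $\nabla u+f$ is a subgradient at $p=\nabla u$, so $u$ is a minimizer. The rescaling $u(r\,\cdot)/r$ brings the example to $B_1$.\qed

\section{Waves and controls for autonomous lagrangians}

This section contains the two building blocks for Theorem \ref{t:aut}. The first is a wave whose decay rate increases when its gradient crosses a given level. The second is a perturbation of the lagrangian that acts on the low frequencies.

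\subsection{Parameters and conventions}

Let $K$ be a large integer and $\Sigma=(0,\pi)^2$. For $k\ge3$ set
\[
a_k=\frac{N_{k-2}}{N_k},\qquad\gamma_k=1-\frac{N_{k-1}}{N_k},\qquad\delta_k=N_k^{-K},\qquad T_k=\frac6{\gamma_k}\log\frac1{\delta_k}\asymp k\log k .
\]
Since $\sum T_k/N_k<\infty$, we can define times $t_k\uparrow0$ and levels $\rho_k$ by
\[
t_{k+1}-t_k=T_k/N_k,\qquad\rho_3=1,\qquad\rho_{k+1}=\rho_k\,e^{-T_k}\delta_k^{-3}.
\]
Then $\log(1/\rho_k)\asymp k^2\log k$ for large $k$. For $p=(p_0,p_1,p_2)$ let
\[
Q_k(p)=\tfrac12\big(p_0^2+p_{i(k)}^2+a_{k+1}^2p_{i(k+1)}^2\big),\qquad L_k=Q_k+\theta(|p|-1)(Q_{k-1}-Q_k).
\]
All derivatives of $L_k-\frac12|p|^2$ of order at least two are $O(1/k)$. We write $\Delta_kU=\dv\nabla Q_k(\nabla U)$.

We write $X\lesssim Y$, or $X=O_*(Y)$, if $|X|\le CN_k^cY$, where $C$ may depend on $K$ but \emph{the exponent $c$ does not}. Only finitely many such exponents occur. We fix $K$ much larger than all of them, and then consider only $k\ge k_0$, with $k_0$ large. The symbol $o(1)$ refers to $k\to\infty$.

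The \emph{units of stage $k$} are the coordinates
\[
\tau=N_k(t-t_k),\qquad y=N_kx_{i(k)},\qquad z=N_kx_{i(k+1)},
\]
with functions divided by $\rho_k/N_k$, gradients by $\rho_k$ and lagrangians by $\rho_k^2$. In these units we drop the index from $N_k,\delta_k,a_k$. The cross section is $(0,\pi N)^2$, and
\[
\Delta_{k-1}=\partial_\tau^2+a^2\partial_y^2+\partial_z^2,\qquad\Delta_k=\partial_\tau^2+\partial_y^2+a_{k+1}^2\partial_z^2 .
\]

We shall use the following estimate in dimensions two and three. Suppose that $\dv\mathbf a(\tau,\nabla U)=0$ in a unit ball, where $\mathbf a\in C^1$, $|\nabla_p\mathbf a-\Id|\le\frac12$ and $|\partial_\tau\mathbf a|\le C|p|$. Then
\begin{equation}\label{e:DG}
\|\nabla U\|_{C^{0,\alpha}(B_{1/2})}\le C\|\nabla U\|_{L^2(B_1)}
\end{equation}
for some $\alpha>0$. Indeed, difference quotients give $\nabla U\in H^1_{\rm loc}\subset L^6_{\rm loc}$, and the De Giorgi--Nash estimate \cite[Theorem 8.24]{GT} applies to the differentiated equation.

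\subsection{The waves}

We use the units of stage $k$. For $q=(p_\tau,p_y)$ put $\ell(q)=L_k(q,0)$ and $b(q)=\partial_{p_z}^2L_k(q,0)$. Let $E(\tau)=e^{-a\tau}$ for $\tau\le0$ and $E(\tau)=e^{-\tau}$ for $\tau\ge0$.

\begin{lemma}\label{l:wave}
There are smooth functions $w(\tau,y)$ and $v(\tau,y)$, $2\pi$-periodic in $y$, such that
\[
\dv\nabla\ell(\nabla w)=0,\qquad\dv\big(\nabla^2\ell(\nabla w)\nabla v\big)=-b(\nabla w)\,w_\tau,\qquad|\nabla w|=(1+o(1))E .
\]
Moreover $v=O((1+|\tau|)E)$ and, for some constants $c_k\to1$,
\[
w=e^{-a\tau}\cos y+O(1)\quad(\tau\le0),\qquad w=c_ke^{-\tau}\cos y+O(e^{-3\tau})\quad(\tau\ge0).
\]
The last three estimates are uniform in $k$ and can be differentiated any number of times.
\end{lemma}

\begin{proof}
Let $\mathcal H$ be the space of $H^1$ functions on $\R\times(\R/2\pi\mathbb Z)$ that are even in $y$ and change sign under $y\mapsto y+\pi$. The Poincar\'e inequality holds in $\mathcal H$. Since $\ell$ and $b$ are even in each variable, both equations respect these symmetries.

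Let $w^0=[(1-\theta(\tau))e^{-a\tau}+\theta(\tau)e^{-\tau}]\cos y$. Then $\dv\nabla\ell(\nabla w^0)$ is $O(1/k)$ and vanishes for $|\tau|\ge1$. As $\nabla\ell$ is Lipschitz and strongly monotone, there is a solution $w=w^0+\varphi$ with $\|\varphi\|_{\mathcal H}=O(1/k)$. By \eqref{e:DG} and interpolation, $|\nabla\varphi|\le o(1)\max\{1,E\}$. By Schauder estimates, $\varphi\to0$ smoothly on $|\tau|\le3$.

It follows that $|\nabla w|>2$ for $\tau\le-1$ and $|\nabla w|<1$ for $\tau\ge1$. On these two ends the equation has constant coefficients. There $\varphi$ is a series in $e^{aj\tau}\cos jy$ and in $e^{-j\tau}\cos jy$ respectively, with $j\ge1$ odd. This gives the estimates for $w$.

The function $v^0=-\frac\tau2[(1-\theta)e^{-a\tau}+\theta\,a_{k+1}^2c_ke^{-\tau}]\cos y$ solves the second equation up to an error that is $O(e^{a\tau})$ for $\tau\le0$ and $O(e^{-3\tau})$ for $\tau\ge0$. The Lax--Milgram theorem gives a correction in $\mathcal H$, which is bounded together with its derivatives. For $\tau\ge1$ its Laplacian is $O(e^{-3\tau})$ and it has only odd frequencies, so it is $O(e^{-\tau})$.
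\end{proof}

The $k$-th wave is
\[
W_k:=w+\delta\Big(zS+\mu\big(\tfrac12z^2w_\tau+v\big)\Big),\qquad S:=\tau w_\tau+yw_y-w,\qquad\mu:=\frac1{10N}.
\]
The function $S$ is not periodic, and it will allow us to tell the periods of $w$ apart. For $|\tau|\le N$ and $(y,z)\in(0,\pi N)^2$ we have
\begin{equation}\label{e:W}
|\nabla^j(W_k-w)|\lesssim\delta E\quad(j\le3),\qquad|\nabla W_k|=(1+o(1))E .
\end{equation}
Since $L_k$ is even in $p_z$, the linearization of $\dv\nabla L_k(\nabla\,\cdot)$ at $w$ is
\[
\dv_{\tau,y}\big(\nabla^2\ell(\nabla w)\nabla_{\tau,y}\big)+b(\nabla w)\partial_z^2 .
\]
It annihilates $w_\tau$ and $S$, because the equation is invariant under translations and under $w\mapsto w(\lambda\,\cdot)/\lambda$. By the equation for $v$, it also annihilates $W_k-w$. Therefore
\begin{equation}\label{e:Weq}
\Delta_{k-1}W_k=0\ \ (\tau\le-1),\qquad\Delta_kW_k=0\ \ (\tau\ge1),\qquad|\dv\nabla L_k(\nabla W_k)|\lesssim\delta^2\ \ (|\tau|\le3).
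\end{equation}

\subsection{Control of the low frequencies}

Let $\mathcal V_k\subset L^2(\Sigma)$ be spanned by the functions $\sin(j_1x_1)\sin(j_2x_2)$ with $|j|\le KN_k$, and let $\Pi_k$ be the orthogonal projection on $\mathcal V_k$. Set
\[
\mathcal G_k=\{g\in\mathcal V_k:\|g\|_{L^2(\Sigma)}\le\delta_k^{5/4}\}.
\]
In the units of stage $k$ let $D=\log N$ and $s=D+4$.

\begin{lemma}\label{l:control}
For $g\in\mathcal G_k$ there are functions $\psi$, $Z$ and $G$, depending linearly on $g$, with the following properties in the units of stage $k$.
\begin{itemize}
\item[(i)] $\psi$ is smooth and supported in $\{D\le\tau\le D+1\}$. The function $Z$ is continuous, and $Z_\tau$ jumps by $-g$ across $\{\tau=s\}$. Off this plane $Z$ is smooth,
\[
\Delta_kZ=\psi,\qquad|Z|+|\nabla Z|+|\nabla^2Z|\lesssim\delta^{5/4}e^{-K|\tau-D|}.
\]
\item[(ii)] $G\in C_c^\infty(\{e^{-D-2}<|p|<e^{-D+1}\})$ and $|\nabla^2G|\lesssim\delta^{1/4}$.
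\item[(iii)] If $\|X\|_{C^2}\lesssim\delta^{5/4}$ in $(1,s)\times(0,\pi N)^2$, then in that set
\[
|\dv\nabla G(\nabla W_k+\nabla X)+\psi|\lesssim\delta^{3/2}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Construction of $\psi$ and $Z$.} Let $J=\{y:\dist(y,\pm\frac\pi4+2\pi\mathbb Z)<\frac15\}$. The functions $\cos jy$, $0\le j\le2K$, are linearly independent on every interval. Hence there is a smooth, even, $2\pi$-periodic function supported in $J$ of the form
\[
\xi(y)=1+\sum_{j>2K}\xi_j\cos jy .
\]
Let $H$ be the $\mathcal V_k$-valued solution of $\Delta_kH=0$ with $H=0$ and $H_\tau=g$ at $\tau=s$. Define $Z'=\theta(\tau-D)H$ for $\tau<s$ and $Z'=0$ for $\tau\ge s$. Off the plane $\{\tau=s\}$, the function $\psi_0=\Delta_kZ'$ is supported in $\{D\le\tau\le D+1\}$. The frequencies in $\mathcal V_k$ are at most $K$ in the present units, and $s-D=4$. So $Z'$, $\psi_0$ and their derivatives are $O_*(\delta^{5/4})$.

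Set $\psi=\xi\psi_0$. Then $\psi-\psi_0$ is a rapidly convergent sine series whose frequencies in $y$ all exceed $K$. We solve $\Delta_kZ''=\psi-\psi_0$ mode by mode, by convolution with kernels $-e^{-\lambda|\tau|}/(2\lambda)$, where $\lambda>K$. Then $Z=Z'+Z''$ satisfies (i).

\emph{Injectivity.} Consider the map
\[
\Psi(\tau,y,z)=\big(\nabla w,\ S+\mu zw_\tau\big)=\big(\nabla w,\ \delta^{-1}\partial_zW_k\big)
\]
and the set $\mathcal U=\{|\tau-D|<2,\ y\in J,\ |y|<4N,\ |z|<4N\}$. For $|\tau-D|\le3$, the map $e^D\nabla w$ is $C^2$-close to $-e^{D-\tau}(\cos y,\sin y)$. So there $\nabla w$ determines $\tau$ and $y$ modulo $2\pi$. In $\mathcal U$ we also have $0<|w_\tau|\le2|w_y|$.

The third components of $\Psi$ at two points $(\tau,y+2\pi j,z')$ and $(\tau,y,z)$ of $\mathcal U$ differ by
\[
2\pi j\,w_y+\mu(z'-z)w_\tau .
\]
Since $\mu|z'-z|<1$, this vanishes only if $j=0$ and $z=z'$. Thus $\Psi$ is injective on $\mathcal U$. Its Jacobian $\mu w_\tau\det\nabla^2w$ has size $N^{-4}$, so $\Psi$, $\Psi^{-1}$ and their derivatives up to order three are $O_*(1)$.

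\emph{Construction of $G$.} Let $B=-\int_0^z\psi\,dz$. Let $\zeta(y,z)$ be a cutoff equal to $1$ on $[0,\pi N]^2$ and supported in $(-4N,4N)^2$. Define $\Gamma\in C_c^\infty(\Psi(\mathcal U))$ and $G$ by
\[
\Gamma\circ\Psi=\mu w_\tau\,\zeta\int_0^zB\,dz\quad\text{in }\mathcal U,\qquad G(p)=\delta\,\Gamma(p_\tau,p_y,p_z/\delta).
\]
Then $\|\Gamma\|_{C^3}\lesssim\delta^{5/4}$, and (ii) follows.

Differentiating in $z$ gives $(\partial_3\Gamma)\circ\Psi=B$ at the points of $\mathcal U$ with $(y,z)\in(0,\pi N)^2$. At the other points of $(1,s)\times(0,\pi N)^2$ both sides vanish. Indeed, $B=0$ there, and $\nabla w$ lies outside the projection of the support of $\Gamma$. This follows from the injectivity modulo $2\pi$ if $|\tau-D|\le3$, and from the size of $|\nabla w|$ otherwise.

Finally, let $p=\nabla W_k+\nabla X$. By \eqref{e:W}, $(p_\tau,p_y,p_z/\delta)=\Psi+O_*(\delta^{1/4})$ in $C^1$. Since $\nabla G=(\delta\partial_1\Gamma,\delta\partial_2\Gamma,\partial_3\Gamma)$, we obtain
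\[
\nabla G(p)=(0,0,B)+O_*(\delta^{3/2})\qquad\text{in }C^1 .
\]
Taking the divergence proves (iii).
\end{proof}

\section{Proof of Theorem \ref{t:aut}}

We work in the cylinder $\mathcal C=(t_{k_0},0)\times\Sigma$. Let $g=(g_k)\in\mathcal G:=\prod_{k\ge k_0}\mathcal G_k$, and let $\psi_k,Z_k,G_k$ be given by Lemma \ref{l:control}. These functions and the waves $W_k$ are now expressed in the original variables, unless we say otherwise. We denote by $s_k$ the time corresponding to $\tau=s$ at stage $k$, and put $s_{k_0-1}=t_{k_0}$. All estimates are uniform in $g$.

\subsection{The lagrangian and the approximate solution}

Let $L^0(0)=0$ and $L^0=Q_{k_0-1}$ for $|p|\ge2\rho_{k_0}$. For $k\ge k_0$ and $2\rho_{k+1}\le|p|\le2\rho_k$, let $L^0(p)=\rho_k^2L_k(p/\rho_k)$. Set
\[
L^g=L^0+\sum_{k\ge k_0}G_k .
\]
This function is smooth away from the origin. On the shell $2\rho_{k+1}\le|p|\le2\rho_k$ we have $|\nabla^2L^g-\Id|\le C/k$ and $\log(1/|p|)\asymp k^2\log k$. Hence $L^g\in C^2$, \eqref{e:modulus} holds, and $|\nabla^2L^g-\Id|\le\eps$ if $k_0$ is large. Moreover,
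\begin{equation}\label{e:quadratic}
L^g=Q_k\qquad\text{for }2\rho_{k+1}\le|p|\le e^{-2}\rho_k/N_k .
\end{equation}
With $\theta_k(t)=\theta(N_k(t-t_k))$, the approximate solution is
\[
U^g=\sum_{k\ge k_0}(1-\theta_{k+1})\big(\theta_{k-1}W_k+\theta_kZ_k\big)\in H^1(\mathcal C).
\]
On $[t_k,t_{k+1}]$ we have $|\nabla W_k|=(1+o(1))\alpha$ and $|\nabla W_{k+1}|=(1+o(1))\beta$, where
\begin{equation}\label{e:ratio}
\alpha=\rho_ke^{-\tau},\qquad\beta=\rho_{k+1}e^{-N_{k-1}(t-t_{k+1})},\qquad\frac\beta\alpha=\delta_k^3e^{\gamma_k\tau},\qquad\tau=N_k(t-t_k).
\end{equation}
The ratio $\beta/\alpha$ grows from $\delta_k^3$ to $\delta_k^{-3}$. So each wave is switched on and off when it is much smaller than the dominant one.

\begin{lemma}\label{l:residual}
There is a vector field $R$ with $\|R\|_{L^2((s_{k-1},s_k)\times\Sigma)}\lesssim\delta_k^{3/2}\rho_k$ for all $k\ge k_0$, such that
\[
\int_{\mathcal C}\nabla L^g(\nabla U^g)\cdot\nabla\varphi=\int_{\mathcal C}R\cdot\nabla\varphi+\sum_k\rho_k\int_\Sigma g_k\,\varphi(s_k,\cdot)\qquad\text{for all }\varphi\in H_0^1(\mathcal C).
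\]
\end{lemma}

\begin{proof}
The sum on the right comes from the jumps of $\partial_tZ_k$, since near $\{t=s_k\}$ the gradient of $U^g$ lies in the range \eqref{e:quadratic}. We estimate the rest of $\dv\nabla L^g(\nabla U^g)$ in three regions. In the first two we use the units of stage $k$.

\emph{The region $-3\le\tau\le1$.} By \eqref{e:ratio}, Lemma \ref{l:control}(i) and $e^{-KD}=\delta$, we have $\|U^g-W_k\|_{C^2}\lesssim\delta^2$. Also $L^g=L_k$ near $\nabla U^g$. By \eqref{e:Weq}, the divergence is $O_*(\delta^2)$.

\emph{The region $1\le\tau<s$.} Here $U^g=W_k+X$ with $X=Z_k+W_{k+1}$, and $\|X\|_{C^2}\lesssim\delta^{5/4}$. We have $L^g=Q_k+G_k$ near $\nabla U^g$, and $\Delta_kU^g=\psi_k$. By Lemma \ref{l:control}(iii), the divergence is $O_*(\delta^{3/2})$.

In these two regions we let $R$ point in the direction $x_1$ and be a primitive in $x_1$ of the divergence.

\emph{The region $s_k<t<t_{k+1}-3/N_{k+1}$.} Here $U^g=W_k+Z_k+W_{k+1}$, so $\Delta_kU^g=0$. We take $R=(\nabla L^g-\nabla Q_k)(\nabla U^g)$. Since $|\nabla U^g|\le e^{-2}\rho_k/N_k$, \eqref{e:quadratic} shows that $R$ vanishes outside
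\[
\mathcal B=\{|\nabla U^g|<2\rho_{k+1}\},
\]
and $|R|\le C\rho_{k+1}$ on $\mathcal B$. It remains to prove that $|\mathcal B|\lesssim\delta_k^3$.

In this region $|\nabla Z_k|\lesssim\delta_k^{5/4}\alpha$ and $\beta\ge10\rho_{k+1}$. So $\frac12\le\beta/\alpha\le2$ on $\mathcal B$, which implies $|\tau-T_k/2|\le1/\gamma_k$. At such times $e^{-2\tau}\le\delta_k$ and $\rho_{k+1}\le\delta_k\alpha$. Lemma \ref{l:wave} and \eqref{e:W} then give, in the coordinates $(t,x_{i(k)},x_{i(k+1)})$ and with $Y_j=N_jx_{i(j)}$,
\[
-\nabla U^g=\big(c_k\alpha\cos Y_k+a_{k+1}\beta\cos Y_{k+1},\ c_k\alpha\sin Y_k,\ \beta\sin Y_{k+1}\big)+O_*(\delta_k\alpha).
\]
Hence on $\mathcal B$ the three quantities $\sin Y_k$, $\sin Y_{k+1}$ and $c_k-a_{k+1}\beta/\alpha$ are $O_*(\delta_k)$. By \eqref{e:ratio}, this confines each of the three coordinates to a set of measure $O_*(\delta_k)$.
\end{proof}

\subsection{A constrained correction}

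An error of low frequency decays more slowly than the waves and would eventually dominate them. We first remove such errors by a constraint on the planes $\{t=s_k\}$. In the next subsection we choose $g$ so that the Lagrange multipliers vanish.

In the units of stage $k$, let $I_k=\{s\le\tau\le s+T_k/8\}$. The cutoff
\[
\eta_k=\theta(\tau-s+1)\big(1-\theta(\tau-s-T_k/8)\big)
\]
equals $1$ on $I_k$. We temporarily make the equation linear there, by using the field
\[
\mathbf a(t,p)=\nabla L^g(p)+\sum_k\eta_k(t)\big(\nabla Q_k(p)-\nabla L^g(p)\big).
\]
Within unit distance of the support of $\eta_k$, \eqref{e:W}, \eqref{e:ratio} and Lemma \ref{l:control}(i) give
\begin{equation}\label{e:single}
\nabla U^g=\nabla w+o(e^{-\tau})\qquad\text{in the units of stage }k .
\end{equation}
By \eqref{e:quadratic}, it follows that $\mathbf a(t,\nabla U^g)=\nabla L^g(\nabla U^g)$ everywhere. Let
\[
\mathcal X=\{\varphi\in H_0^1(\mathcal C):\ \Pi_k\varphi(s_k,\cdot)=0\text{ for all }k\ge k_0\}.
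\]
Since $\mathbf a$ is Lipschitz and strongly monotone in $p$, there is a unique $\phi\in\mathcal X$ such that $U=U^g+\phi$ satisfies
\begin{equation}\label{e:constrained}
\int_{\mathcal C}\mathbf a(t,\nabla U)\cdot\nabla\varphi=0\qquad\text{for all }\varphi\in\mathcal X .
\end{equation}

Put $m_k=(\delta_k^{7/5}\rho_k)^{-1}$. Let $m(t)$ be the continuous function that equals $m_k$ between $I_{k-1}$ and $I_k$ (before $I_{k_0}$ if $k=k_0$), with $\log m$ affine on each $I_k$. Since $\log(m_{k+1}/m_k)=(1+o(1))T_k$,
\begin{equation}\label{e:rate}
m'/m=(8+o(1))N_k\qquad\text{on }I_k .
\end{equation}

\begin{lemma}\label{l:weighted}
We have $\int_{\mathcal C}m^2|\nabla\phi|^2\le1$.
\end{lemma}

\begin{proof}
By Lemma \ref{l:residual} and \eqref{e:constrained},
\begin{equation}\label{e:difference}
\int\big(\mathbf a(t,\nabla U)-\mathbf a(t,\nabla U^g)\big)\cdot\nabla\varphi=-\int R\cdot\nabla\varphi\qquad\text{for all }\varphi\in\mathcal X .
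\end{equation}
On $I_k$ write $\phi=\phi_l+\phi_h$ with $\phi_l=\Pi_k\phi$. We test with
\[
\varphi=m_{k+1}^2\phi_l+m^2\phi_h\quad\text{on }I_k,\qquad\varphi=m^2\phi\quad\text{elsewhere}.
\]
This function has no jump at $s_k$, because $\phi_l(s_k,\cdot)=0$. To have $\varphi\in\mathcal X$, we first replace $m_k$ by $\min\{m_k,m_n\}$, and we let $n\to\infty$ at the end. Set
\[
\mathcal N^2=\int_{\mathcal C\setminus\bigcup I_k}m^2|\nabla\phi|^2+\sum_k\int_{I_k}\big(m_{k+1}^2|\nabla\phi_l|^2+m^2|\nabla\phi_h|^2\big)\ \ge\ \int_{\mathcal C}m^2|\nabla\phi|^2 .
\]
On $I_k$ we have $\mathbf a=\nabla Q_k$, so low and high frequencies do not interact on the left side of \eqref{e:difference}. The derivative of the weight appears only in the term $2mm'\phi_h$. By \eqref{e:rate} and the definition of $\mathcal V_k$,
\[
\|m'\phi_h\|_{L^2(\Sigma)}\le\frac9K\|m\nabla\phi_h\|_{L^2(\Sigma)} .
\]
Using monotonicity outside the sets $I_k$, we see that for large $K$ the left side of \eqref{e:difference} is at least $\frac14\mathcal N^2$. On $(s_{k-1},s_k)$ all the weights are at most $m_k$. So the right side is at most
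\[
C\mathcal N\Big(\sum_km_k^2\|R\|^2_{L^2((s_{k-1},s_k)\times\Sigma)}\Big)^{1/2}.
\]
The $k$-th term of this sum is $O_*(\delta_k^{1/5})$. Hence $\mathcal N\le1$ for large $K$ and $k_0$.
\end{proof}

\subsection{Choice of the controls and conclusion}

Let $\zeta_k(t)=(1-N_k|t-s_k|)_+$. Define $\lambda_k(g)\in\mathcal V_k$ by
\[
\rho_k\int_\Sigma\lambda_k(g)\,e=\int_{\mathcal C}\mathbf a(t,\nabla U)\cdot\nabla(\zeta_ke)\qquad\text{for all }e\in\mathcal V_k .
\]
By Lemma \ref{l:residual},
\[
\rho_k\int_\Sigma(\lambda_k(g)-g_k)\,e=\int_{\mathcal C}\big(R+\mathbf a(t,\nabla U)-\mathbf a(t,\nabla U^g)\big)\cdot\nabla(\zeta_ke).
\]
Since $m\ge m_k$ on the support of $\zeta_k$, Lemmas \ref{l:residual} and \ref{l:weighted} give $\|\lambda_k(g)-g_k\|_{L^2(\Sigma)}\lesssim\delta_k^{7/5}$. As $\frac75>\frac54$, the map $g\mapsto g-\lambda(g)$ sends $\mathcal G$ into itself.

The set $\mathcal G$ is convex, and compact in the product topology. In this topology $g\mapsto U^g$ is continuous with values in $H^1$, and $g\mapsto\nabla L^g-\nabla L^0$ is continuous in the uniform norm, because the defining series converge uniformly in $g$. By strong monotonicity, $\phi$ and then each $\lambda_k$ depend continuously on $g$. The Schauder--Tychonoff theorem gives $g\in\mathcal G$ with $\lambda(g)=0$. We fix this $g$ and put $L=L^g$.

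Every function in $C_c^\infty(\mathcal C)$ is the sum of an element of $\mathcal X$ and finitely many functions $\zeta_ke$ with $e\in\mathcal V_k$. Therefore $\dv\mathbf a(t,\nabla U)=0$ in $\mathcal C$.

Next we replace $\mathbf a$ by $\nabla L$ in the smaller cylinder $\mathcal C'=(t_{k_0},0)\times(1,2)^2$. In the units of stage $k$, consider a unit ball centered at a point of $\mathcal C'$ whose time $\tau$ is in the support of $\eta_k$. On this ball $m\ge c\,m_ke^{\tau-s}$ by \eqref{e:rate}, so $\|\nabla\phi\|_{L^2}\lesssim\delta^{7/5}e^{-\tau}$. With \eqref{e:single}, this gives $\|\nabla U-\nabla w\|_{L^2}=o(e^{-\tau})$. By \eqref{e:DG} and interpolation,
\begin{equation}\label{e:nonzero}
|\nabla U|=(1+o(1))e^{-\tau}\qquad\text{at the center of the ball}.
\end{equation}
Thus $\nabla U$ lies in the range \eqref{e:quadratic} wherever $\eta_k\ne0$ in $\mathcal C'$. It follows that $\dv\nabla L(\nabla U)=0$ in $\mathcal C'$.

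The function $U$ has zero trace on $\{t=0\}$, and $\|\nabla U\|_{L^2(\{t>t_k\})}\le C\rho_k$. Extend it by zero to $t\ge0$. Multiplying a test function by $1-\theta_k$ produces an error $O(N_k\rho_k)$, which tends to $0$. So $U$ is a weak solution in $(t_{k_0},\infty)\times(1,2)^2$. It is a minimizer by convexity and is $C^1$ by \eqref{e:DG}. By \eqref{e:nonzero}, it does not vanish identically in any ball centered on $\{t=0\}$. A translation and the rescaling $U(r\,\cdot)/r$, which does not change $L$, prove the theorem for $d=3$.

For $d>3$, write $p=(p',p'')\in\R^3\times\R^{d-3}$, let $U$ be constant in the new variables, and take the lagrangian
\[
\tfrac12|p|^2+\theta\Big(2-\frac{2|p''|}{|p'|}\Big)\big(L(p')-\tfrac12|p'|^2\big).
\]
It is smooth away from the origin and satisfies the same bounds up to a constant factor, which we compensate by increasing $k_0$. Its gradient on $\{p''=0\}$ is $(\nabla L(p'),0)$, so $U$ is still a minimizer.\qed

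\end{document}
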